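\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\vk}{\mathbf{k}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Aut}{|\mathrm{Aut}\,\Gamma|}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Necessary and Sufficient Conditions for Conservation Laws in Diagrammatic Many Body Theories: A Converse of Baym's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which diagrammatic approximations for a normal Fermi gas conserve particle number, momentum and energy. Each Feynman diagram may carry an arbitrary weight, so t-matrix theories with any mixture of bare and dressed lines are included. In two or more dimensions we prove that conservation of one component of the total momentum, or of the total energy, is equivalent to $\Phi$-derivability. If the self energy is proper, $\Phi$ must be a sum of skeleton diagrams in the fully dressed Green's function. Number conservation is equivalent to a weaker Kirchhoff rule for the weights. The vertex Ward identities hold for all weights and so do not establish conservation. As applications, the Kadanoff-Martin t-matrix theory conserves number but neither momentum nor energy. The Nozi\`eres Schmitt-Rink theory conserves all three in its original form, and none once its self energy is placed in Dyson's equation.
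\end{abstract}
\maketitle

\section{Introduction}

Theories of pairing above the transition temperature are applied both to the cuprate pseudogap and to ultracold Fermi gases. To describe transport, such a theory has to conserve particle number, momentum and energy \cite{BK}. Baym showed that it does whenever the self energy is the derivative of a functional $\Phi$ of the dressed Green's function \cite{Baym}. Many pairing theories mix bare and dressed lines and are not of this form \cite{NSR,KM,Pini}. One would like to know which of them are conserving nonetheless.

He and Levin \cite{HL} constructed stress tensor and energy current vertices that obey the Ward identities in two such theories, the $G_0G_0$ and $G_0G$ t-matrices. They concluded that both are conserving, and hence that $\Phi$-derivability is not necessary. Constructions of this kind were later extended to superfluids and to general correlated self energies \cite{SF,Boyack}. For particle number, Karlsson and van Leeuwen \cite{KvL} found a sufficient condition weaker than Baym's, and violations are known in individual schemes \cite{Schindlmayr}. Kita \cite{Kita} remarked that Baym's appears to be the only systematic conserving scheme. We know of no proof of this, and of no earlier classification of the conserving choices of diagrams.

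The purpose of this paper is to give that classification. We allow an arbitrary weight for every diagram, at every order, and find the necessary and sufficient condition for each conservation law. The Ward identities of Ref.~\cite{HL} turn out to hold for all weights. Conservation is a separate requirement, and for momentum or energy it is exactly $\Phi$-derivability. This corrects the conclusion drawn in Ref.~\cite{HL} from those identities.

\subsection{Overview of the model and the conservation laws}

We consider two fermion species in a periodic box of side $L$ in $d\ge2$ dimensions:
\begin{align}
H&=\sum_{\vk\sigma}\epsilon_{\vk}c^\dagger_{\vk\sigma}c_{\vk\sigma}+\sum_\sigma\int d^dx\,U_\sigma(\mathbf x,t)\,n_\sigma(\mathbf x)+H_{\rm int},\qquad \epsilon_{\vk}=\frac{k^2}{2m},\\
H_{\rm int}&=\frac{g}{L^d}\sum_{\vk\vk'\vq}v(\vq)\,c^\dagger_{\vk+\vq\up}c^\dagger_{\vk'-\vq\dn}c_{\vk'\dn}c_{\vk\up}.
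\end{align}
The function $v$ is real, even and continuous at $\vq=0$, with $v(0)\neq0$. The contact interaction of Ref.~\cite{HL} is $v=1$. All one-particle momenta are restricted to a cube $|k_i|\le\Lambda$. This cutoff makes every diagram finite and preserves the conservation of the numbers $N_\sigma$, the total momentum $\mathbf P$ and the energy. Appendix~\ref{app:C} treats the balanced gas under spin-independent potentials, as well as spin-independent interactions such as the Coulomb potential.

The gas starts in equilibrium at a nonzero temperature. It is then disturbed by a \emph{pulse}, meaning a bounded potential $U_\sigma(\mathbf x,t)$ that acts for a finite time and ends at $t=0$. We say that an approximation \emph{conserves} a quantity if, at each order in $g$, its value is constant for $t>0$, after every pulse and for every $L$. The temperature, chemical potentials and cutoff may be kept fixed. These global laws are weaker than the local ones, and they involve no choice of stress tensor or energy current.

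\section{Comparing general diagrammatic theories with $\Phi$-derivable theories}
\label{sec:II}

We use the standard contour $C$, with forward, backward and imaginary branches. Omitting the customary factor $-i$, the bare line in the presence of the pulse is $G_0(z,z')=\langle T_C\,c(z)c^\dagger(z')\rangle_0$. At equal times $c^\dagger$ is taken to be later. One-body observables are computed from $\langle X(t)\rangle=-\mathrm{tr}\,XG(t,t)$.

Let $\Gamma$ be a connected vacuum diagram with $n$ vertices and $2n$ lines. One line of each spin enters each vertex, and one of each spin leaves it. A vertex contributes $-igv(\vq)L^{-d}\int_C dz$ and a loop contributes $-1$. Let $I(\Gamma)$ be minus the resulting value, so that $-\ln(Z/Z_0)=\sum_\Gamma I(\Gamma)/\Aut$, where $\Aut$ is the symmetry factor. Removing a line $e$ gives an amputated two-point diagram $\partial_eI(\Gamma)$, with $\delta I=\sum_e\Tr(\partial_eI\,\delta G_0)$.

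Every connected two-point diagram arises in this way from exactly one vacuum diagram. The most general diagrammatic approximation is therefore
\begin{equation}
G=G_0+G_0MG_0,\qquad M=\sum_\Gamma\frac1{\Aut}\sum_{e\in\Gamma}w(\Gamma,e)\,\partial_eI(\Gamma).
\label{eq:w}
\end{equation}
The weights $w(\Gamma,e)$ are numbers, equal on lines related by a symmetry of $\Gamma$. They do not depend on $L$, the state or the pulse. The exact theory has $w=1$. Any scheme built from bare, partly dressed or fully dressed lines takes the form (\ref{eq:w}) when its equations are iterated.

We allow the same freedom in the interaction energy. Let $J(\Gamma,r;t)$ be obtained from $-I(\Gamma)$ by dropping the factor $-i\int dz_r$ of the vertex $r$ and fixing that vertex at time $t$. With $K$ the kinetic energy and $y$ a second set of arbitrary weights, we put
\begin{equation}
E(t)=\langle K(t)\rangle+\sum_\Gamma\frac1{\Aut}\sum_{r\in\Gamma}y(\Gamma,r)\,J(\Gamma,r;t).
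\label{eq:E}
\end{equation}

The self energy is defined by $G=G_0+G_0\Sigma G$. It is \emph{proper} if it contains no one-particle reducible diagram. Reverting the series (\ref{eq:w}) expresses $G_0$, and hence $\Sigma$, as a series of diagrams in $G$. We call the approximation \emph{$\Phi$-derivable} if
\begin{equation}
\Sigma=\frac{\delta\Phi}{\delta G},\qquad \Phi[G]=\sum_\Gamma\frac{\varphi(\Gamma)}{\Aut}\,I(\Gamma)\big|_{G_0\to G}
\label{eq:Phi}
\end{equation}
for some numbers $\varphi(\Gamma)$. Our results are the following.

\begin{theorem}
For any weights $w$, these statements are equivalent.
\begin{enumerate}
\item[(a)] The momentum component $P_x$ is conserved.
\item[(b)] The energy (\ref{eq:E}) is conserved for some choice of $y$.
\item[(c)] The response is reciprocal. That is, $\delta_Y\!\int_C\langle X\rangle=\delta_X\!\int_C\langle Y\rangle$ in the presence of any pulse, for all spin-conserving one-body perturbations $X(z)$, $Y(z)$ of $H$.
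\item[(d)] For every $\Gamma$, the weight $w(\Gamma,e)$ is independent of $e$.
\item[(e)] The approximation is $\Phi$-derivable.
\end{enumerate}
If they hold and $\Sigma$ is proper, then $\Phi$ contains only skeleton diagrams.
\end{theorem}

\begin{theorem}
$N_\sigma$ is conserved if and only if $w$ is constant along every loop of spin $\sigma$. The total number $N_\up+N_\dn$ is conserved if and only if, at every vertex of every $\Gamma$, the sum of the two incoming weights equals the sum of the two outgoing weights.
\end{theorem}

The new content is the necessity of these conditions, proved in Secs.~\ref{sec:IV} and \ref{sec:V}. Sufficiency is essentially due to Baym \cite{Baym} and, for loops, to Ref.~\cite{KvL}; see also Ref.~\cite{Enss} for a formulation with bare lines. We include short proofs of it as well.

We begin with the equivalence of (d) and (e), which is the Luttinger-Ward transformation \cite{LW}. Equation~(\ref{eq:w}) gives $\Tr M\delta G_0=-\Tr(G-G_0)\delta G_0^{-1}$. Substituting $G_0^{-1}=G^{-1}+\Sigma$ yields
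\begin{equation}
\Tr M\,\delta G_0-\Tr\Sigma\,\delta G=-\delta\big[\Tr\Sigma G+\Tr\ln(1-G_0\Sigma)\big].
\label{eq:LW}
\end{equation}
Only the product rule and the cyclic property of the trace were used, so this is an identity between series of diagrams. The bracket is a series of connected vacuum diagrams, whether it is written in $G_0$ or in $G$. Thus $\Sigma$ is the derivative of such a series $\Phi[G]$ exactly when $M$ is the derivative of such a series $W[G_0]$. The latter statement is (d).

Now suppose that $\Sigma$ is proper. It remains so when rewritten in $G$, because inserting two-point diagrams into the lines of an irreducible diagram leaves it irreducible. A vacuum diagram that is not a skeleton has two lines $e,e'$ whose removal disconnects it. Then $\partial_eI(\Gamma)$ is reducible and cannot occur in $\Sigma$, so $\varphi(\Gamma)=0$. This proves the last sentence of Theorem~1.

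\section{Ward identities and rate equations for arbitrary weights}

\subsection{The vertex Ward identity}

Let $A$ be $N_\sigma$ or $P_x$. Add $\dot\lambda(z)A$ to $H$, where $\lambda$ has compact support on the forward branch after the pulse. Each bare line is then multiplied by $e^{-i\lambda(z)A}$ on the left and by $e^{i\lambda(z')A}$ on the right. These phases cancel at every vertex. Hence each two-point diagram transforms in the same way, and for \emph{any} weights
\begin{equation}
G(z,z')\ \to\ e^{-i\lambda(z)A}\,G(z,z')\,e^{i\lambda(z')A}.
\label{eq:WI}
\end{equation}
To first order in $\lambda$ this is the $\vq=0$ Ward identity for the vertex obtained by inserting $A$ into every line. The identities of Ref.~\cite{HL} at finite $\vq$ arise likewise from local gauge and coordinate transformations in the continuum. They too hold diagram by diagram.

Equation~(\ref{eq:WI}) describes the response \emph{to} a field coupled to $A$. Conservation concerns the response \emph{of} $\langle A\rangle$ to other fields. As Baym recognized \cite{Baym}, reciprocity connects the two.

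To see this, take $Y=\dot\lambda P_x$, let $X$ be a pulse $U$, and work in the background $\kappa U$ with $0\le\kappa\le1$. By Eq.~(\ref{eq:WI}), $Y$ does not change $G$ during the pulse, so $\delta_Y\int_C\langle X\rangle=0$. If (c) holds, $\int\dot\lambda\langle P_x\rangle dt$ is therefore independent of $\kappa$. It vanishes at $\kappa=0$ by inversion symmetry. Since $\lambda$ is arbitrary, (c) implies (a).

Conversely, (d) implies (c). Indeed $\delta_XG_0=-iG_0XG_0$, so that $M=\delta W/\delta G_0$ gives $i\int_C\langle X\rangle=\delta_X(W+\Tr\ln G_0)$, and second variations are symmetric.

\subsection{Rates of change}

Let $A$ be a one-body operator with eigenvalues $A_\sigma(\vk)$ on the plane waves. By Eq.~(\ref{eq:w}), the correction to $\langle A(t)\rangle$ is found by replacing the line $e$ of $-I(\Gamma)$ with $G_0(z,t)AG_0(t,z')$. For $t>0$ the equations of motion of $G_0$ give
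\begin{equation}
\partial_t\big[G_0(z,t)AG_0(t,z')\big]=G_0(z,t)A\,\delta_C(t,z')-\delta_C(z,t)\,AG_0(t,z').
\end{equation}
The derivative thus pins one of the two end vertices of $e$ at time $t$. Collecting the terms with the same pinned vertex, we obtain
\begin{equation}
\frac{d\langle A\rangle}{dt}=-i\sum_\Gamma\frac1{\Aut}\sum_rJ(\Gamma,r;t)[\Delta_A],\qquad
\Delta_A=\sum_{\text{legs of }r}s\,w(\Gamma,e)\,A_\sigma(\vk).
\label{eq:rate}
\end{equation}
Here $s=+1$ for an outgoing leg and $s=-1$ for an incoming one. The square bracket denotes a factor inserted under the momentum sums. A line that begins and ends at $r$ supplies two legs.

The conditions of Theorem~2 say precisely that $\Delta_A=0$ for $A=N_\sigma$ or $N_\up+N_\dn$, so they are sufficient. If (d) holds, then $\Delta_{P_x}=0$ by momentum conservation at the vertex, which gives (a).

For the energy, assume (d) and set $y=w=w(\Gamma)$. Define $\Omega_r=\sum_{\rm legs}s\,\epsilon_{\vk}$, so that $\Delta_K=w(\Gamma)\Omega_r$. The derivative of $J(\Gamma,r;t)$ consists of $iJ[\Omega_r]$ and of the jumps of the integrand where $z_r$ crosses the time of another vertex $r'$. The first part cancels Eq.~(\ref{eq:rate}). The jumps for $(r,r')$ and $(r',r)$ are opposite and cancel each other. Hence (d) implies (b).

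\section{Momentum conservation requires $\Phi$-derivability}
\label{sec:IV}

The difficulty with the converse is that different diagrams in Eq.~(\ref{eq:rate}) might cancel. We exclude this by finding a term to which only one pair $(\Gamma,r)$ contributes. We borrow two ideas. Expansions in retarded trees are familiar from real-time field theory and wave kinetic theory \cite{CH,DH}. Generic resonant rectangles of momenta were used for the nonlinear Schr\"odinger equation in Ref.~\cite{CKSTT}.

\subsection{Long times and trees}

Fix the order $n$. For $t>0$, each $J$ is a finite sum of terms $t^\nu e^{i\omega t}$ with real $\omega$. Vertices later than $t$ cancel between the two real branches. The lines are bounded and there are $n-1$ time integrals, so $\nu\le n-1$.

We keep only the terms with $\nu=n-1$. A vertex on the imaginary branch or within the pulse has a fixed integration range, so any contribution containing one is $O(t^{n-2})$. We may therefore take all vertices in $(0,t]$, where
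\begin{equation}
G_{0,\vk\vk'}(z,z')=e^{-i\epsilon_{\vk}t_z}\big[\theta_C(z,z')\,\delta_{\vk\vk'}-\rho_\sigma(\vk,\vk')\big]e^{i\epsilon_{\vk'}t_{z'}}.
\label{eq:G0}
\end{equation}
Here $t_z$ is the real time of $z$, and $\rho_\sigma$ is the density matrix of the \emph{noninteracting} gas at the end of the pulse. Thus $\rho_\sigma=\cU_\sigma f_\sigma\cU_\sigma^{-1}$, where $f_\sigma$ is the diagonal matrix of Fermi functions and $\cU_\sigma$ is the one-particle evolution through the pulse.

Expand every line into a $\theta$-line and a $\rho$-line according to Eq.~(\ref{eq:G0}). A line with both ends at the same vertex is always a $\rho$-line. Suppose that the $\theta$-lines leave some connected group of vertices unattached to $r$. Moving the latest vertex of that group to the other branch changes only the sign of $dz$, so such terms cancel.

At least $n-1$ of the $2n$ lines must therefore be $\theta$-lines. The coefficient of each $t^{n-1}e^{i\omega t}$ is a polynomial in the entries of $\rho$ of degree at most $n+1$. In the terms of degree $n+1$, the $\theta$-lines form a spanning tree $\cT$ of $\Gamma$, which we root at $r$.

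Let $p(j)$ be the parent of the vertex $j$. Summing over the branch of $j$, starting with the vertices farthest from the root, turns each $\theta_C$ into $\pm\theta(t_{p(j)}-t_j)$. The time dependence of the tree is then
\begin{equation}
e^{i\Omega_rt}\int_0^t\prod_{j\neq r}dt_j\;\theta(t_{p(j)}-t_j)\,e^{i\Omega_jt_j},\qquad t_r=t.
\label{eq:tree}
\end{equation}
If $\Omega_j=0$ for all $j\ne r$, the integral is a positive multiple of $t^{n-1}$. If some $\Omega_j\neq0$, the integral over that $t_j$ is bounded by $2/|\Omega_j|$, and the result is $O(t^{n-2})$. Only trees whose nonroot vertices all conserve energy survive.

\subsection{Selecting a single tree}

Fix $\Gamma$, $r$ and a spanning tree $\cT$. Cut the $n+1$ lines outside $\cT$ in two. The $2n+2$ resulting ends will be called leaves. Each leaf $l$ has a spin, a sign $s_l$ and a momentum $\vk_l$. For a set $S$ of leaves with $\eta=\sum_{l\in S}s_l=\pm1$, define
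\begin{equation}
2m\,\Omega(S)=\sum_{l\in S}s_lk_l^2-\eta\Big(\sum_{l\in S}s_l\vk_l\Big)^2.
\label{eq:OS}
\end{equation}
For $j\neq r$, let $S_j$ be the set of leaves descending from $j$. By momentum conservation, $\Omega(S_j)$ is the sum of the vertex frequencies over $j$ and its descendants. A surviving tree thus has $\Omega(S_j)=0$ for all $j\ne r$.

We now assign momenta in the $xy$ plane. At the root we take
\begin{equation}
\up\text{out}:\ \vk,\qquad \up\text{in}:\ \vk+\va,\qquad \dn\text{in}:\ \vk+\vb,\qquad \dn\text{out}:\ \vk+\va+\vb,
\label{eq:root}
\end{equation}
with $\vk,\va,\vb$ free. Suppose next that a line has momentum $\vp$ and sign $s$ as a leg of the parent of $j$. The other three legs of $j$ have signs $s,s,-s$, the first being the leg of the same spin. We give them the momenta
\begin{equation}
\vp+\va_j,\quad \vp+\vb_j,\quad \vp+\va_j+\vb_j,\qquad \va_j=\xi_j\vu_j,\quad \vb_j=\zeta_j\vu_j^\perp.
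\label{eq:rect}
\end{equation}
The numbers $\xi_j,\zeta_j$ and the vector $\vu_j$ are free, and $\perp$ denotes rotation by $90^\circ$. Momentum is conserved at $j$, and $\Omega_j=\pm\va_j\cdot\vb_j/m=0$. The root has $\Omega_r=\va\cdot\vb/m$, which need not vanish. All momenta are polynomials in the free parameters. Appendix~\ref{app:B} proves that there are no further coincidences:

\begin{lemma}
None of the following polynomials vanishes identically: (i) $k_l^2-k_{l'}^2$ for distinct leaves $l,l'$; (ii) $\Omega(S)$ for a set $S$ of at least three leaves, with $\eta=\pm1$, that is not one of the $S_j$.
\end{lemma}

Let $A$ be $P_x$ or a particle number, and suppose that $\Delta_A$ at the vertex $r$ is not the zero polynomial in $\vk,\va,\vb$. Finitely many nonzero polynomials are simultaneously nonzero at some integer point. Choose such a point for $\Delta_A$ and the polynomials of the lemma, and multiply all momenta by $2\pi/L$. For large $L$ every momentum lies within the cutoff, and $v\neq0$ at every vertex of the tree.

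The $i$th cut line has two leaves, whose momenta we call $\vk_i$ (incoming) and $\vk_i'$ (outgoing). Consider in Eq.~(\ref{eq:rate}) the term proportional to
\begin{equation}
t^{n-1}e^{i\Omega_rt}\prod_{i=1}^{n+1}\rho_{\sigma_i}(\vk_i,\vk_i').
\label{eq:mono}
\end{equation}
By part (i) of the lemma the leaf momenta are distinct. The monomial therefore fixes the leaves of any contributing tree, together with their spins, signs and pairing.

A contributing tree has $n-1$ descendant sets, each with $\Omega=0$. By part (ii), they are exactly the $n-1$ sets $S_j$. These nested sets determine the rooted tree, and spin conservation determines the spin and direction of its internal lines. Rejoining the leaves then recovers $\Gamma$ and $r$. The equivalent placements of the tree in $\Gamma$ only cancel the symmetry factor. Hence the coefficient of (\ref{eq:mono}) is
\begin{equation}
-i\,C\,\Delta_A,\qquad C\neq0,
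\label{eq:coef}
\end{equation}
where $C$ is, up to a phase, the product of the interaction matrix elements and the positive constant from Eq.~(\ref{eq:tree}).

\subsection{The condition on the weights}

Let $F(\rho_\up,\rho_\dn)$ be the full coefficient of $t^{n-1}e^{i\Omega_rt}$ in the order $g^n$ rate. If $A$ is conserved, $F$ vanishes for every $\rho$ produced by a pulse. Appendix~\ref{app:A} shows that pulses produce every pair of unitary matrices $\cU_\up,\cU_\dn$. A holomorphic function of invertible matrices that vanishes on the unitary ones vanishes identically. Therefore $F=0$ whenever each $\rho_\sigma$ is similar to $f_\sigma$.

Now take
\begin{equation}
\rho_\sigma=f_\sigma+\sum_{i:\ \sigma_i=\sigma}x_i\,|\vk_i\rangle\langle\vk_i'|.
\end{equation}
The added entries lie in disjoint triangular $2\times2$ blocks. The diagonal entries of each block differ, by part (i) of the lemma and because the temperature is nonzero. So $\rho_\sigma$ is similar to $f_\sigma$, and $F=0$ for all $x_i$.

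Since $F$ has degree at most $n+1$, the coefficient of $x_1\cdots x_{n+1}$ is that of the monomial (\ref{eq:mono}). It is nonzero by Eq.~(\ref{eq:coef}), a contradiction. We conclude that \emph{conservation of $A$ forces $\Delta_A\equiv0$ at every vertex of every diagram.}

Let $w_0,w_1,w_2,w_3$ be the weights of the legs, in the order of Eq.~(\ref{eq:root}). For the momentum,
\begin{equation}
\Delta_{P_x}=(w_0-w_1-w_2+w_3)k_x+(w_3-w_1)a_x+(w_3-w_2)b_x.
\label{eq:DP}
\end{equation}
This vanishes identically only if all four weights are equal. Since $\Gamma$ is connected, all its lines then have the same weight. Thus (a) implies (d).

\section{Energy and number conservation}
\label{sec:V}

For the energy we must add the derivative of the interaction term in Eq.~(\ref{eq:E}). Differentiation does not raise the power of $t$, and it multiplies the coefficient of $t^{n-1}e^{i\Omega_rt}$ by $i\Omega_r$. The argument of Sec.~\ref{sec:IV} therefore applies with $\Delta_A$ replaced by $\Delta_K-y(\Gamma,r)\Omega_r$. Writing $\tilde w_i=w_i-y(\Gamma,r)$, we find that conservation requires
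\begin{equation}
\tilde w_0k^2-\tilde w_1(\vk+\va)^2-\tilde w_2(\vk+\vb)^2+\tilde w_3(\vk+\va+\vb)^2\equiv0.
\label{eq:DE}
\end{equation}
The coefficients of $\va\cdot\vb$, $\vk\cdot\va$, $\vk\cdot\vb$ and $k^2$ give in turn $\tilde w_3=\tilde w_1=\tilde w_2=\tilde w_0=0$. Thus (b) implies (d), and Theorem~1 is proved. We also learn that $y=w$ is the only admissible interaction energy.

For the particle numbers, $\Delta_{N_\up}=w_0-w_1$ and $\Delta_{N_\dn}=w_3-w_2$. The vanishing of either one, or of their sum, is the corresponding condition of Theorem~2. That theorem is now proved as well.

\section{Relation to t-matrix theories}
\label{sec:VI}

For the contact interaction, consider Dyson's equation with the ladder self energy, in the notation of Ref.~\cite{HL},
\begin{equation}
\Sigma_\sigma(K)=\sum_Pt_{pg}(P)\,G^{(3)}_{-\sigma}(P-K),\qquad t_{pg}=\frac{g}{1+g\chi},\qquad \chi(P)=\sum_KG^{(1)}_\sigma(K)\,G^{(2)}_{-\sigma}(P-K).
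\end{equation}
Set $\nu_i=1$ if $G^{(i)}$ is dressed and $\nu_i=0$ if it is bare. A single fourth order diagram tests all these schemes. It has an $\up$ loop $1\to2\to3\to4\to1$ and two $\dn$ loops, $1\to2\to1$ and $3\to4\to3$. The four lines at vertex 1 have the following weights.
\begin{itemize}
\item Opening the $\up$ line $4\to1$ gives two second order self energies in series. Dyson's equation includes this with weight $1$.
\item Opening the $\up$ line $1\to2$ gives a second order self energy with an insertion in $G^{(1)}$. The weight is $\nu_1$.
\item Opening the $\dn$ line $1\to2$ puts the insertion in $G^{(2)}$. The weight is $\nu_2$.
\item Opening the $\dn$ line $2\to1$ puts the insertion in $G^{(3)}$. The weight is $\nu_3$.
\end{itemize}
Momentum or energy conservation thus requires $\nu_1=\nu_2=\nu_3=1$. Conservation of the total number requires $1+\nu_3=\nu_1+\nu_2$. The diagram has no Hartree insertion, so these conditions do not depend on how the Hartree term is treated. For the schemes compared in Ref.~\cite{Pini} we obtain:
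\begin{center}
\begin{tabular}{lccc}
\hline
Scheme & $(\nu_1,\nu_2,\nu_3)$ & Number & Momentum, energy\\
\hline
$(G_0G_0)G_0$ & $(0,0,0)$ & no & no\\
$(G_0G_0)G$ & $(0,0,1)$ & no & no\\
$(GG_0)G_0$, Kadanoff-Martin & $(1,0,0)$ & yes & no\\
$(GG)G_0$ & $(1,1,0)$ & no & no\\
$(GG)G$ & $(1,1,1)$ & yes & yes\\
\hline
\end{tabular}
\end{center}
The last row is Baym's theory. In the Kadanoff-Martin theory, $dN_\sigma/dt$ is proportional to the equal-time trace of $\Sigma G-G\Sigma$. This is the trace of $t_{pg}\chi-\chi t_{pg}$, which vanishes. It is an instance of the condition of Ref.~\cite{KvL}.

The original Nozi\`eres Schmitt-Rink theory \cite{NSR} does not use Dyson's equation. It has $G=G_0+G_0\Sigma_{\rm lad}G_0$, where $\Sigma_{\rm lad}$ is the bare ladder. Here $w=1$ on every line of every closed ladder and $w=0$ otherwise, so the theory is conserving. It is also $\Phi$-derivable in the sense of Eq.~(\ref{eq:Phi}). Its effective self energy $\Sigma_{\rm lad}(1+G_0\Sigma_{\rm lad})^{-1}$ is not proper, which allows its $\Phi$ to contain nonskeleton diagrams.

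\subsection{Explicit violations}

Both theories of Ref.~\cite{HL} have $\nu_3=0$ and already fail at order $g^2$. The second order skeleton has equal weights on all lines and causes no violation, so we may remove the cutoff in the remaining terms. These describe particles moving in the potential $gn^0_{-\sigma}$ of the \emph{noninteracting} density.

Take an isolated cloud, uncorrelated at $t=0$, with density $n(\mathbf x)$ in each spin state. To first order its density changes by $\delta n=gt^2\,\nabla\cdot(n\nabla n)/2m+O(t^3)$. The total force $-2g\int\delta n\,\nabla n^0$ is then
\begin{equation}
\frac{d\mathbf P}{dt}\Big|_{g^2}=-\frac{g^2t^2}{2m}\int d^dx\,|\nabla n|^2\,\nabla n+O(t^3).
\end{equation}
A generic asymmetric cloud therefore accelerates with no external force.

Reciprocity fails even in the static linear response of the uniform balanced gas. Scale the kinetic energy by a factor $\lambda$. Let $n$ and $\mathcal K$ be the density and the unscaled kinetic energy density per spin. Reciprocity demands $\partial_\lambda n+\partial_\mu\mathcal K=0$. Apart from the skeleton term, $n$ and $\mathcal K$ are the free values at chemical potential $\mu-gn^0(\mu,\lambda)$. Using $\partial_\lambda n^0=-\partial_\mu\mathcal K^0=-dn^0/2$ at $\lambda=1$, we find
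\begin{equation}
\partial_\lambda n+\partial_\mu\mathcal K=\frac d2\,g^2n^0\big[(\partial_\mu n^0)^2-n^0\partial_\mu^2n^0\big]+O(g^3).
\end{equation}
At low temperature this tends to $d^2g^2(n^0)^3/4\mu^2$, which is not zero.

\subsection{Restoring conservation}

Theorem~1 shows that any approximation becomes conserving if $w(\Gamma,e)$ is replaced by its average over the $2n$ lines of $\Gamma$. Since $MG_0=\Sigma G$, the averaged theory is generated by the familiar coupling constant integral
\begin{equation}
W[G_0]=\int_0^g\frac{dg'}{2g'}\,\Tr(\Sigma G)_{g'},\qquad G_{\rm new}=G_0+G_0\frac{\delta W}{\delta G_0}G_0.
\end{equation}
This replacement leaves a conserving theory unchanged. It also preserves $\Tr\Sigma G$, and with it the equilibrium interaction energy. Its self energy is in general not proper, as Theorem~1 requires unless the result is fully self consistent.

\section{Conclusion}

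We have classified the diagrammatic approximations that conserve number, momentum or energy. Conservation of a single component of the total momentum, or of the total energy, forces $\Phi$-derivability. In the continuum, Baym's theorem then supplies all the local conservation laws. Among theories that solve Dyson's equation with a proper self energy, Baym's fully self consistent ones are the only conserving ones. Vertex Ward identities hold whatever the weights, and so cannot decide the question.

The results hold order by order in $g$, at fixed cutoff, in the normal state and for $d\ge2$. The proof of necessity uses the response beyond linear order in the pulse. We make no claim about one dimension, anomalous propagators, or schemes that are not sums of contour diagrams with fixed weights. The last class includes the generalized Kadanoff-Baym ansatz and theories with state-dependent adjustable vertices.

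\appendix

\section{Pulses produce all unitary matrices}
\label{app:A}

We use a theorem of Jurdjevic and Sussmann \cite{JS}. For a system $\dot\cU=[X_0+\sum_ic_i(t)X_i]\,\cU$ on a compact connected Lie group, suppose that the $X_i$, including $X_0$, generate the Lie algebra. Then every group element is reached from the identity in finite time with bounded controls $c_i$.

Here the group is $U(\mathcal H)\times U(\mathcal H)$, where $\mathcal H=\mathcal H_1^{\otimes d}$ is the space of modes in the cube. The drift is the kinetic energy, and the controls are the Fourier components of $U_\up$ and $U_\dn$. Let $\mathfrak g$ be the complexification of the algebra they generate. It suffices to show that $\mathfrak g$ contains all matrices acting on one spin alone.

The potential $e^{2\pi ix_i/L}$ acts as the truncated shift $D_i=\sum_\kappa|\kappa+1\rangle\langle\kappa|$ on the $i$th factor. Each term of this sum is an eigenvector of the commutator with the kinetic energy, with eigenvalue proportional to $2\kappa+1$. These eigenvalues are distinct, so every term lies in $\mathfrak g$ separately. The same is true of the adjoints. Together they generate $sl(\mathcal H_1)$ on each factor.

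Under these subalgebras, $gl(\mathcal H)$ is the direct sum of the irreducible pieces $\bigotimes_{i\in B}sl(\mathcal H_1)$, labeled by the subsets $B\subset\{1,\dots,d\}$. The piece $B$ contains $\prod_{i\in B}D_i$, which is itself a potential. Hence every piece lies in $\mathfrak g$.

\section{Proof of the lemma}
\label{app:B}

We argue by induction on the number of vertices. A tree with $n>1$ has a nonroot vertex $j$ carrying three leaves $l_1,l_2,l_3$, with the momenta (\ref{eq:rect}) and signs $s,s,-s$. Replacing $j$ by one leaf $l_0$, of momentum $\vp$ and sign $s$, gives a smaller tree $\cT'$. Independently of the parameters of $\cT'$, we may take $\va_j$ arbitrary with $\vb_j=0$, or $\vb_j$ arbitrary with $\va_j=0$.

\emph{Linear relations.} We first show that $\sum_l\gamma_l\vk_l\equiv0$ implies $\gamma_l\propto s_l$. For $n=1$ this is immediate from Eq.~(\ref{eq:root}). For $n>1$, varying $\va_j$ and $\vb_j$ gives $\gamma_{l_1}=\gamma_{l_2}=-\gamma_{l_3}$. The relation then reduces to one on $\cT'$ with $\gamma_{l_0}=\gamma_{l_1}$, and the claim follows.

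\emph{Part (i).} Changing the root parameter $\vk$ shifts all momenta equally. So $k_l^2\equiv k_{l'}^2$ would imply $\vk_l\equiv\vk_{l'}$. This relation involves only two of at least four leaves and has just been excluded.

\emph{Part (ii).} If $S$ contains all leaves but one, Eq.~(\ref{eq:OS}) and momentum conservation give $\Omega(S)=\sum_ls_l\epsilon_{\vk_l}=\Omega_r\not\equiv0$. This settles $n=1$. For $n>1$, assume $\Omega(S)\equiv0$. We show that $S$ is a single leaf or a descendant set.

Suppose first that $S$ contains all or none of $l_1,l_2,l_3$. Replacing these three by $l_0$ does not change $\Omega(S)$. By induction the resulting set is a single leaf or a descendant set of $\cT'$, and so $S$ is one of these in $\cT$.

Otherwise $S$ separates $l_3$ from $l_1$ or from $l_2$. The two cases are symmetric, so let $S$ contain exactly one of $l_1,l_3$, and call it $l$. Put $\vb_j=0$. Then $\vk_l=\vp+\va_j$ is a free vector, and $l_2$ takes the place of $l_0$. The rest of $S$ can be regarded as a set $S'$ of leaves of $\cT'$. With $\mathbf R=\sum_{l'\in S'}s_{l'}\vk_{l'}$,
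\begin{equation}
2m\,\Omega(S)=(s_l-\eta)k_l^2-2\eta s_l\,\vk_l\cdot\mathbf R+(\text{terms independent of }\vk_l).
\end{equation}
Hence $\mathbf R\equiv0$. By the result on linear relations, $S'$ is empty or contains all leaves of $\cT'$. In the first case $S$ is a single leaf. In the second, $S$ contains all leaves of $\cT$ but one, which was excluded above. This completes the proof.

\section{The balanced gas and spin-independent interactions}
\label{app:C}

\emph{Balanced contact gas.} Let $v=1$, $\mu_\up=\mu_\dn$ and $U_\up=U_\dn$, as in Ref.~\cite{HL}, and consider spin-independent observables. Diagrams that differ only in their spin labels are then equal up to sign and must be merged. A diagram is now a connected graph with two lines entering and two leaving each vertex. Its weight is the signed sum of the original weights over all spin labelings.

Equation~(\ref{eq:w}) keeps its form, and the sets $S_j$ still determine the tree. The proofs therefore give Theorem~1, and Theorem~2 for the total number, for the merged diagrams. All spin labelings of the diagram in Sec.~\ref{sec:VI} have three loops. Up to a common factor, the merged weights at vertex 1 are $1$ and $\nu_3$ on the incoming lines, and $(\nu_1+\nu_2)/2$ on both outgoing lines. The table is unchanged.

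\emph{Spin-independent interactions.} Now let all particles interact through $v(|\vq|)$, continuous and nonconstant for $|\vq|>0$, with any finite value at $\vq=0$. This is Baym's setting, and it includes the Coulomb potential. We take spin-independent pulses and require conservation for all $L$ and $\Lambda$. Spin sums only multiply each diagram by a positive constant, so we may ignore spin. A vertex now means a whole interaction line.

Only the step leading to Eq.~(\ref{eq:coef}) changes. The sets $S_j$ do not specify how the fermion lines pass through each vertex. There are two possibilities, direct and exchange, with momentum transfers $\va_j$ and $\vb_j$. So $2^n$ trees $\tau$ contribute to the term (\ref{eq:mono}), all with the same time integral. Conservation gives
\begin{equation}
\sum_\tau C_\tau\,\Delta_\tau(\vk,\va,\vb)\prod_jv(|\vq_j^\tau|)=0,\qquad \vq_j^\tau\in\{\va_j,\vb_j\},
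\label{eq:tau}
\end{equation}
where the $C_\tau$ are nonzero constants and the product includes the root. This holds for generic rational parameters, on choosing $L$ and $\Lambda$ suitably. By continuity it holds for all real parameters with nonzero transfers.

Because $v$ is not constant, $v(|\va_j|)$ and $v(|\vb_j|)$ are linearly independent functions of the parameters of $j$. Applying this at each nonroot vertex reduces Eq.~(\ref{eq:tau}) to identities
\begin{equation}
C\,v(|\va|)\,\Delta+C'\,v(|\vb|)\,\Delta'\equiv0
\end{equation}
for pairs of trees that differ only at the root.

At fixed $|\va|$ and $|\vb|$, the left side has the form of a single $\Delta$, with leg weights $Cv(|\va|)w_i+C'v(|\vb|)w_i'$. For the energy, $w$ is replaced by $\tilde w$. The linear conditions obtained from Eqs.~(\ref{eq:DP}) and (\ref{eq:DE}) require only varying $\vk$ and the directions of $\va$ and $\vb$, so these combined weights satisfy them. The same is true of the condition for the total number. By linear independence once more, $w$ and $w'$ satisfy the conditions separately. Theorem~1, and Theorem~2 for the total number, therefore hold for these interactions too.

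\end{document}
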